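\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{ithm}[subsection]{Theorem}
\newtheorem{alem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{iremark}[subsection]{Remark}
\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Fbar}{\overline{\F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
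\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Cbar}{\overline{\cC}}
\newcommand{\Zbar}{\overline{\cZ}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\gQ}{\mathfrak{Q}}
\newcommand{\rbar}{\overline{r}}
\newcommand{\sigmabar}{\overline{\sigma}}
\newcommand{\epsbar}{\overline{\varepsilon}}
\newcommand{\Phibar}{\overline{\Phi}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[Components of moduli stacks: a short proof]{Components of moduli
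stacks of two-dimensional Galois representations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caraiani, Emerton, Gee and Savitt determined the irreducible components
of their moduli stacks of tamely potentially Barsotti--Tate
representations and of Breuil--Kisin modules with descent data. We
reprove their theorem, for all $p$-adic fields with $p$ odd and all tame
types, by calculations with $2\times 2$ matrices. The main step is to
compute one fibre of the morphism between the two stacks for each Serre
weight.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p$ be an odd prime, and let $K$ be a finite extension of $\Qp$, with
residue field $k$, ramification index $e$ and inertial degree $f$. To a
two-dimensional tame inertial type $\tau$, Caraiani, Emerton, Gee and
Savitt \cite{CEGSb} attach a proper morphism of algebraic stacks
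\[ \Psi\colon \cC^{\tau,\BT,1}\to\cZ^{\tau,1}. \]
The source classifies rank two Breuil--Kisin modules in characteristic $p$
with descent data of type $\tau$. The finite type points of the target are
the mod $p$ representations of $G_K$ that have a potentially
Barsotti--Tate lift of type $\tau$. In \cite{CEGSc} the same authors find
the irreducible components of both stacks. The aim of this paper is to
give a simpler proof of that result.

The original proof is a dimension count. It develops a base change theory
for $\Ext$ groups of Breuil--Kisin modules, builds universal families of
extensions, computes which extensions split after inverting $u$, and
bounds the locus of irreducible modules by descent from the unramified
quadratic extension of $K$. The resulting dimensions are compared with
those of the two stacks, which are known from the theories of local models
and of Galois deformation rings.

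None of these steps is needed here. They are replaced by three
observations. The first is that a component of $\cC^{\tau,\BT,1}$ can be
written down in its entirety, reducible and irreducible points together.
Up to scalars, the partial Frobenii of the resulting \'etale
$\varphi$-modules are
\[ B_i\begin{pmatrix}1&0\\0&v^{w_i}\end{pmatrix}\qquad (i\in\Z/f\Z), \]
where the integers $0\le w_i\le p$ are fixed, and $B_i$ is any matrix of
power series in $v$ whose determinant has valuation $e-1$. Such matrices
form an irreducible family, and successive approximation produces a
$\varphi$-stable line in its general member.

The second is that if some $w_i$ is zero, then a constant change of basis
moves each Breuil--Kisin module of the family onto another component,
without changing its \'etale $\varphi$-module. Such a family therefore
contributes no component to $\cZ^{\tau,1}$.

The third is the main point. Since $\Psi$ is proper and
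scheme-theoretically dominant, it is an isomorphism near any point whose
fibre is a single reduced point, and so one such point on each remaining
family is enough. If no $w_i$ is zero, we choose triangular matrices in
which the two entries of the top row are monomials whose exponents are
distinct modulo $p$. No cancellation can then occur when $\varphi$ is
applied, and the fibre is determined by looking at orders of poles.

We now state the theorem. Put $f'=f$ if $\tau$ is a principal series type,
and $f'=2f$ if $\tau$ is cuspidal. The \emph{profiles} for $\tau$ are the
following subsets $J$ of $\Z/f'\Z$:
\begin{itemize}
\item the empty set alone, if $\tau$ is scalar;
\item all subsets, if $\tau$ is a non-scalar principal series type;
\item those containing exactly one of $i$ and $i+f$ for each $i$, if
$\tau$ is cuspidal.
\end{itemize}
A subset $\cP_\tau$ of the profiles indexes the Jordan--H\"older factors
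$\sigmabar(\tau)_J$ of the reduction of the representation $\sigma(\tau)$
of $\GL_2(\cO_K)$ attached to $\tau$. Each profile determines a closed
substack $\Cbar(J)$ of $\cC^{\tau,\BT,1}$, the closure of a family of
extensions (Definition~\ref{defn:CJ}), and we write $\Zbar(J)$ for its
scheme-theoretic image under $\Psi$. The following is
\cite[Thm.~1.1]{CEGSc}. It is the combination of Theorems~\ref{thm:C},
\ref{thm:Z} and~\ref{thm:weights} below.

\begin{ithm}[Caraiani--Emerton--Gee--Savitt]\label{thm:main}
Let $\tau$ be a tame inertial type.
\begin{enumerate}
\item The map $J\mapsto\Cbar(J)$ is a bijection from the set of profiles
to the set of irreducible components of $\cC^{\tau,\BT,1}$.
\item The map $J\mapsto\Zbar(J)$ is a bijection from $\cP_\tau$ to the set
of irreducible components of $\cZ^{\tau,1}$.
\item If $J\in\cP_\tau$, then $\Cbar(J)\to\Zbar(J)$ is an open immersion
on some dense open substack $\cU$ of $\Cbar(J)$.
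\item If $J\in\cP_\tau$, then $\Zbar(J)$ has a dense set of finite type
points whose Galois representations have $\sigmabar(\tau)_J$ among their
Serre weights, and have exactly one Breuil--Kisin model of type $\tau$.
\end{enumerate}
\end{ithm}

\begin{iremark}
We take definitions from \cite{CEGSc}, but no results. From \cite{CEGSb}
we use only the construction of the stacks and the description of their
points, as stated in Theorem~\ref{thm:input}. In particular we do not use
the theorems of that paper on equidimensionality, reducedness or flatness.
The assumption that $p$ is odd is also made in \cite{CEGSc}.
\end{iremark}

We end the introduction by explaining what is owed to earlier work. The
closest paper is that of Bellovin, Borade, Hilado, Kansal, Lee, Levin,
Savitt and Wiersema \cite{BBH}, which builds on Theorem~\ref{thm:main} for
unramified $K$ and non-scalar $\tau$. It describes all the points of
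$\Cbar(J)$ and $\Zbar(J)$ in terms of shapes \cite[\S3]{BBH}, and proves
inclusions among the $\Zbar(J)$ \cite[\S5]{BBH}. For $e=1$ our first two
observations are essentially contained in that work; here we prove them
directly, for all $e$, and deduce the theorem from them. Shapes go back to
Breuil \cite{Breuil} and Caruso--David--M\'ezard \cite{CDM}, and the
associated stratification was studied by Caraiani--Levin \cite{CL}. The
closed conditions from which we start are a form of the conditions on
Dieudonn\'e modules that distinguish the components in
\cite[\S5.4]{CEGSc}. For unramified $K$, and with restrictions on $p$,
much finer information about $\Psi$ is obtained in \cite{LHMM} and
\cite{KS}.

Several of our tools are standard. The factorisation in
Lemma~\ref{lem:curve} is the one behind the convolution resolution of an
affine Schubert variety. Bounding lattices by orders of poles goes back to
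\cite{Fontaine} and \cite{Kisin}, and the usefulness of exponents prime to
$p$ is familiar from Artin--Schreier theory. The rank one calculation of
Lemma~\ref{lem:rankone} and the construction of crystalline lifts in
Appendix~\ref{app} follow the same lines as in \cite{CEGSc}. As far as we
know, Proposition~\ref{prop:rigid} and its use in place of the dimension
count are new.

\subsection{Notation and conventions}
Our normalisations are those of \cite{CEGSc}.

\subsubsection*{Galois theory}
Fix $\tau=\eta\oplus\eta'$ and a uniformiser $\pi$ of $K$. Put
$N=p^{f'}-1$ and $\pi'=\pi^{1/N}$. Let $K'$ be obtained by adjoining $\pi'$
to the unramified extension of $K$ of degree $f'/f$. Let $k'$ be its
residue field, and let $I\subset\Gal(K'/K)$ be the inertia subgroup, which
is cyclic of order $N$. Let $\F$ be a sufficiently large finite field of
characteristic $p$, with algebraic closure $\Fbar$. We label the embeddings
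$\sigma_i\colon k'\to\F$ by $i\in\Z/f'\Z$ so that $\sigma_i^p=\sigma_{i-1}$,
and we set
\[ \omega_i\colon I\to\F^\times,\qquad
\omega_i(g)=\sigma_i\bigl(g(\pi')/\pi'\bigr). \]
Each $\omega_i$ generates the character group of $I$. We regard $\eta$ and
$\eta'$ as characters $I\to\F^\times$, and characters of $I$ as characters
of $I_K$. The fundamental character corresponding to $\sigma_j|_k$ under
local class field theory is
$\omega_{\sigma_j}=\prod_{i\equiv j\bmod f}\omega_i$. The mod $p$
cyclotomic character $\epsbar$ restricts on $I_K$ to $\prod_i\omega_i^e$.
The $p$-adic cyclotomic character has Hodge--Tate weights $-1$.

\subsubsection*{Indices and power series}
The index $i$ runs over $\Z/f'\Z$, and a tuple is \emph{periodic} if it is
invariant under $i\mapsto i+f$. We put $v=u^N$. For any ring $A$ and any
$\alpha\in A((u))$, we write $\val\alpha$ for the least exponent of $u$
occurring in $\alpha$, with $\val 0=\infty$. We let $\varphi$ be the
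$A$-linear substitution $u\mapsto u^p$. The columns of the matrix of a map
are the images of the basis vectors.

\section{Preliminaries}

This section sets out the objects of \cite{CEGSb} in the explicit form in
which we use them. We only need coefficients of characteristic $p$.

\subsection{Breuil--Kisin modules with descent data}
Let $A$ be an $\F$-algebra. After decomposing according to the embeddings
$\sigma_i$, a \emph{Breuil--Kisin module} $\gP$ with $A$-coefficients and
descent data from $K'$ to $K$ consists of:
\begin{itemize}
\item finitely generated projective $A[[u]]$-modules $\gP_i$;
\item $\varphi$-semilinear maps $\varphi\colon\gP_{i-1}\to\gP_i$, whose
linearisations $\Phi_i$ become bijective on inverting $u$;
\item an $A$-linear action of $I$ on each $\gP_i$, semilinear for
$g(u)=\omega_i(g)u$ and commuting with $\varphi$;
\item in the cuspidal case, $A[[u]]$-linear maps
$\theta\colon\gP_i\to\gP_{i+f}$ commuting with $\varphi$, such that
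$\theta^2=1$ and $\theta g\theta=g^{p^f}$ for $g\in I$.
\end{itemize}
The module has \emph{height at most one} if $v^e$ kills each
$\coker\Phi_i$. It has \emph{type $\tau$} if each $\gP_i/u\gP_i$ is,
locally on $\Spec A$, isomorphic to $\eta\oplus\eta'$ as a representation
of $I$. We write
\[ \Phibar_i\colon\gP_{i-1}/u\gP_{i-1}\to\gP_i/u\gP_i \]
for the $A$-linear and $I$-equivariant map induced by $\varphi$.

\subsection{\'Etale \texorpdfstring{$\varphi$}{phi}-modules and Galois
representations}
Replacing $A[[u]]$ by $A((u))$ in the definition above gives the notion of
an \emph{\'etale $\varphi$-module} with descent data. Let $K_\infty$ be
obtained from $K$ by adjoining a compatible system of $p$-power roots of
$\pi$. If $\F'/\F$ is finite, then Fontaine's functor
\[ T(M)=\bigl(k'((u))^{\mathrm{sep}}\otimes_{k'((u))}M\bigr)^{\varphi=1} \]
is an exact tensor equivalence from such modules with $\F'$-coefficients
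to continuous finite-dimensional $\F'$-representations of $G_{K_\infty}$
(see \cite{Fontaine} and \cite[\S2.3]{CEGSb}). We write $T(\gP)$ for
$T(\gP[1/u])$. As $K_\infty/K$ is totally wildly ramified, the groups
$G_{K_\infty}$ and $G_K$ have the same tame quotient, and so we may
identify their mod $p$ characters.

\begin{lem}\label{lem:rankone}
Let $M$ be an \'etale $\varphi$-module of rank one with
$\F'$-coefficients. Suppose that the $M_i$ have generators $\xi_i$ on which
$I$ acts by one and the same character $\chi$, and that
$\varphi(\xi_{i-1})\in(\F')^\times v^{r_i}\xi_i$. Then
$T(M)|_{I_K}=\chi\prod_i\omega_i^{-r_i}$.
\end{lem}

\begin{proof}
Put $h_i=\sum_{j=0}^{f'-1}p^jr_{i-j}$, so that $ph_{i-1}-h_i=Nr_i$. Then
$\varphi$ acts bijectively on the $\F'$-span $D$ of the vectors
$u^{-h_i}\xi_i$, and Lang's theorem gives
$T(M)=(\overline{k'}\otimes_{k'}D)^{\varphi=1}$. Inertia acts trivially on
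$\overline{k'}$, and it acts on $u^{-h_i}\xi_i$ by
$\chi\omega_i^{-h_i}=\chi\prod_j\omega_j^{-r_j}$.
\end{proof}

\subsection{Recollections on the moduli stacks}
From now on we write $\cC=\cC^{\tau,\BT,1}$ and $\cZ=\cZ^{\tau,1}$. The
stack $\cC$ is cut out by the strong determinant condition of
\cite[\S4.2]{CEGSb}, and $\cZ$ is its scheme-theoretic image under
$\gP\mapsto\gP[1/u]$. We need the following facts
\cite[Prop.~4.2.7, Lem.~4.2.11, Thm.~5.1.2]{CEGSb}. The condition in (1)
is what the strong determinant condition says over a field.

\begin{thm}\label{thm:input}\leavevmode
\begin{enumerate}
\item $\cC$ is an algebraic stack of finite type over $\F$, and is closed
in the stack of Breuil--Kisin modules of type $\tau$ and height at most
one. Such a module with $\Fbar$-coefficients lies in $\cC$ if and only if
every character of $I$ has multiplicity $e$ in every $\coker\Phi_i$.
\item $\cZ$ is an algebraic stack of finite type over $\F$, and is closed
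in the stack of rank two \'etale $\varphi$-modules with descent data. The
morphism $\Psi\colon\cC\to\cZ$ given by inverting $u$ is representable by
algebraic spaces, proper, and scheme-theoretically dominant.
\item The $\Fbar$-points $M$ of $\cZ$ correspond bijectively, by
$T(M)\cong\rbar|_{G_{K_\infty}}$, to the representations
$\rbar\colon G_K\to\GL_2(\Fbar)$ that have a potentially Barsotti--Tate
lift of type $\tau$.
\end{enumerate}
\end{thm}

A \emph{Breuil--Kisin model of type $\tau$} of $\rbar$ is a point $\gP$ of
$\cC$ with $T(\gP)\cong\rbar|_{G_{K_\infty}}$. Since both stacks are of
finite type, we may and do take all modules, morphisms and power series
over $\Fbar$ to be defined over some finite subfield.

\begin{lem}\label{lem:det}
A Breuil--Kisin module of type $\tau$ with $\Fbar$-coefficients lies in
$\cC$ if and only if $\val\det\Phi_i=eN$ for all $i$.
\end{lem}

\begin{proof}
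(Compare \cite[Prop.~4.2.12]{CEGSb}.) The space $Q=\coker\Phi_i$ has
dimension $\val\det\Phi_i$, so the condition is necessary. If it holds,
then $v^e$ kills $Q$. By the snake lemma, the equivariant map
$u\colon Q\otimes\omega_i\to Q$ has the same kernel and cokernel as
$\Phibar_i$, which is a map between two copies of $\eta\oplus\eta'$. Hence
$Q\otimes\omega_i\cong Q$ as representations of $I$. All $N$ characters of
$I$ therefore have the same multiplicity in $Q$, and this must be $e$.
\end{proof}

Because $\cC$ is a closed substack, it follows that a module of type
$\tau$ over a reduced finite type $\Fbar$-algebra $A$, for which each
$\det\Phi_i$ is $v^e$ times a unit, defines a morphism $\Spec A\to\cC$.

\section{Families of Breuil--Kisin modules}

In this section we cover $|\cC|$ by irreducible closed subsets $C_J$, one
for each profile, and show that $C_J$ is the support of $\Cbar(J)$. All
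tame types are treated together.

\subsection{Profiles and bases}\label{subsec:profiles}
Write $\eta/\eta'=\prod_i\omega_i^{\gamma_i}$, where $0\le\gamma_i\le p-1$
and not all $\gamma_i$ equal $p-1$. Put
$\Gamma_i=\sum_{j=0}^{f'-1}p^j\gamma_{i-j}$. Then
\[ 0\le\Gamma_i<N,\qquad \eta/\eta'=\omega_i^{\Gamma_i},\qquad
p\Gamma_{i-1}-\Gamma_i=N\gamma_i. \]

Fix a profile $J$. We say that $(i-1,i)$ is a \emph{transition} if exactly
one of $i-1$ and $i$ lies in $J$. Define
\[
(\ell_i,\mu_i)=\begin{cases}(\Gamma_i,\Gamma_i)&\text{if }i\in J,\\
(N-\Gamma_i,0)&\text{if }i\notin J,\end{cases}
\qquad
\nu_i=\begin{cases}\ell_i&\text{if $(i-1,i)$ is a transition},\\
0&\text{otherwise},\end{cases}
\]
and put $\lambda_i=N-\ell_i$. Thus $0<\ell_i<N$, except that $\ell_i=N$
when $\tau$ is scalar. The last two columns of the following table define
integers $w_i$ and $t_i$.
\[
\begin{array}{cc|cccc|cc}
i-1&i&\lambda_{i-1}&\ell_i&\nu_i&p\mu_{i-1}-\mu_i&w_i&t_i\\ \hline
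\in J&\in J&N-\Gamma_{i-1}&\Gamma_i&0&N\gamma_i&p-\gamma_i&\gamma_i\\
\in J&\notin J&N-\Gamma_{i-1}&N-\Gamma_i&N-\Gamma_i&p\Gamma_{i-1}
 &p-1-\gamma_i&\gamma_i+1\\
\notin J&\in J&\Gamma_{i-1}&\Gamma_i&\Gamma_i&-\Gamma_i&\gamma_i&0\\
\notin J&\notin J&\Gamma_{i-1}&N-\Gamma_i&0&0&\gamma_i+1&0
\end{array}
\]
In the notation of \cite[App.~A]{CEGSc} we have $w_i=s_{J,i}+1$ and
$t_i=t_{J,i}$. From each row of the table one reads off the identities
\begin{equation}\label{eq:w}
p\lambda_{i-1}+\ell_i-2\nu_i=Nw_i
\end{equation}
and
\begin{equation}\label{eq:t}
p\mu_{i-1}-\mu_i+\nu_i=Nt_i.
\end{equation}
In the cuspidal case $\Gamma_{i+f}=N-\Gamma_i$. So in all cases the tuples
$(\ell_i)$, $(\lambda_i)$, $(\nu_i)$ and $(w_i)$ are periodic.

By definition, $J$ lies in $\cP_\tau$ if $\gamma_i\ne p-1$ whenever the
second row applies, and $\gamma_i\ne0$ whenever the third row applies. In
other words,
\[ J\in\cP_\tau\iff w_i\neq0\text{ for all }i. \]
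The table also shows that $0\le w_i\le p$, that $w_i=0$ can occur only at
a transition, and that $w_i=p$ cannot occur at a transition. Moreover
\emph{some $w_i$ is less than $p$}. Otherwise either $J=\varnothing$ and
every $\gamma_i$ is $p-1$, or $J=\Z/f'\Z$ and $\tau$ is scalar; both are
excluded.

\begin{defn}
A \emph{$J$-basis} of a module $\gP$ of type $\tau$ is a collection of
bases $(n_i,m_i)$ of the $\gP_i$ on which $I$ acts by the characters
$(\eta',\eta)$ if $i\in J$, and by $(\eta,\eta')$ if $i\notin J$. In the
cuspidal case we also require that $\theta n_i=n_{i+f}$ and
$\theta m_i=m_{i+f}$.
\end{defn}

A $J$-basis exists whenever the coefficient ring is local. Indeed $I$ has
order prime to $p$, so we can lift eigenbases of $\gP_i/u\gP_i$ for
$0\le i<f$, and in the cuspidal case we obtain the other bases by applying
$\theta$. Note that $u^{\ell_i}n_i$ has the same character as $m_i$, and
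that $u^{\lambda_i}m_i$ has the same character as $n_i$.

\subsection{An irreducible family for each profile}
If $\tau$ is non-scalar, then $\Phibar_i$ is the direct sum of its
$\eta$-part $\Phibar_{i,\eta}$ and its $\eta'$-part $\Phibar_{i,\eta'}$.
Each of these is a map of line bundles on $\cC$.

\begin{defn}
For non-scalar $\tau$, let $C_J\subset|\cC|$ be the closed subset on which
$\Phibar_{i,\eta}=0$ for all $i\in J$ and $\Phibar_{i,\eta'}=0$ for all
$i\notin J$. For scalar $\tau$, let $C_\varnothing=|\cC|$.
\end{defn}

Let $X$ be the set of periodic tuples $B=(B_i)$ of matrices
\[ B_i=\begin{pmatrix}a_i&b_i\\c_i&d_i\end{pmatrix}\in M_2(\Fbar[[v]])
\quad\text{with}\quad \det B_i\in v^{e-1}\Fbar[[v]]^\times. \]
For $B\in X$, let $\gP_J(B)$ be the module with a $J$-basis in which
\begin{equation}\label{eq:matrix}
\Phi_i=\begin{pmatrix}u^{\nu_i}a_i&u^{\ell_i-\nu_i}b_i\\
u^{\lambda_i+\nu_i}c_i&u^{N-\nu_i}d_i\end{pmatrix}.
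\end{equation}

\begin{lem}\label{lem:points}
The $\Fbar$-points of $C_J$ are exactly the modules $\gP_J(B)$ for
$B\in X$.
\end{lem}

\begin{proof}
Suppose that $\tau$ is non-scalar. In a $J$-basis, $\varphi$ commutes with
$I$ if and only if $\Phi_i$ has the form
\[ \begin{pmatrix}u^{\ell_i}\ast&\ast\\ \ast&u^{\lambda_i}\ast\end{pmatrix}
\text{ at a transition},\qquad
\begin{pmatrix}\ast&u^{\ell_i}\ast\\u^{\lambda_i}\ast&\ast\end{pmatrix}
\text{ otherwise}, \]
where each $\ast$ lies in $\Fbar[[v]]$. It commutes with $\theta$ if and
only if the matrices are periodic. The conditions defining $C_J$ say that
the bottom row of each $\Phi_i$ vanishes modulo $u$, that is, that the
entry $\ast$ standing alone in this row is divisible by $v$. This gives
exactly the form \eqref{eq:matrix}.

If $\tau$ is scalar, then compatibility with $I$ means that $\Phi_i$ has
entries in $\Fbar[[v]]$, and \eqref{eq:matrix} says that its second column
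is divisible by $v$. At a point of $\cC$ each $\Phibar_i$ is singular, so
we can arrange this by choosing $m_{i-1}$ to lift a vector in its kernel.

In either case $\det\Phi_i=v\det B_i$, and we conclude by
Lemma~\ref{lem:det}.
\end{proof}

We record two consequences of \eqref{eq:matrix}. If $\tau$ is non-scalar,
then on $\gP_J(B)$ we have
\begin{equation}\label{eq:modu}
\Phibar_i=0\iff
\begin{cases}b_i(0)=0&\text{if $(i-1,i)$ is a transition},\\
a_i(0)=0&\text{otherwise}.\end{cases}
\end{equation}
Next, for any $\tau$, the vectors $n_i$ and $u^{\lambda_i}m_i$ form a
basis of $\gP_J(B)_i[1/u]$ on which $I$ acts by a single character. By
\eqref{eq:w}, the matrix of $\Phi_i$ in these bases is
\begin{equation}\label{eq:etale}
u^{\nu_i}A_i,\qquad\text{where }
A_i=B_i\begin{pmatrix}1&0\\0&v^{w_i}\end{pmatrix}.
\end{equation}

\begin{lem}\label{lem:curve}
Let $B,B'\in X$. There is an open subscheme $U\subset\Spec\Fbar[z]$
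containing $0$ and $1$, and a periodic tuple $B^{(z)}$ of matrices over
$\cO(U)[[v]]$ whose determinants are $v^{e-1}$ times units, such that
$B^{(0)}=B$ and $B^{(1)}=B'$. Consequently $C_J$ is irreducible.
\end{lem}

\begin{proof}
Put $\Delta=\diag(1,v)$, which is conjugate to $\diag(v,1)$. By the theory
of elementary divisors we can write
\[ B_i=G_{i,1}\,\Delta\,G_{i,2}\,\Delta\cdots\Delta\,G_{i,e}
\quad\text{with }G_{i,j}\in\GL_2(\Fbar[[v]]), \]
periodically in $i$, and likewise for $B'_i$. Replace each $G_{i,j}$ by
$(1-z)G_{i,j}+zG'_{i,j}$, and let $U$ be the locus on which all of these
matrices are invertible modulo $v$.

Formula \eqref{eq:matrix} now defines a morphism $U\to\cC$ with image in
$C_J$. By Lemma~\ref{lem:points}, any two nonempty open subsets of $C_J$
meet the image of one such morphism. Since $U$ is irreducible, they meet
each other.
\end{proof}

\subsection{Extensions of rank one Breuil--Kisin modules}
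For $x\in\Fbar^\times$, put $x_i=x$ if $f\mid i$ and $x_i=1$ otherwise.
Given $x,y\in\Fbar^\times$, let $\gM_x$ and $\gN_y$ be the rank one
Breuil--Kisin modules with generators $m_i$ and $n_i$ respectively, with
descent data as for a $J$-basis, and with
\[ \varphi(m_{i-1})=x_iu^{eN-\nu_i}m_i,\qquad
\varphi(n_{i-1})=y_iu^{\nu_i}n_i. \]
Passing from $\gM_1$ to $\gM_x$ multiplies $\varphi^f$ by $x$, and
similarly for $\gN_y$. So
\begin{equation}\label{eq:twist}
T(\gM_x)=T(\gM_1)\,\ur_x,\qquad T(\gN_y)=T(\gN_1)\,\ur_y,
\end{equation}
where $\ur_x$ is the unramified character with value $x$ on geometric
Frobenius.

\begin{defn}\label{defn:CJ}
Let $\Cbar(J)$ be the closure in $\cC$, with its reduced structure, of the
set of extensions $0\to\gN_y\to\gP\to\gM_x\to0$ for which
$\gM_x[1/u]\not\cong\gN_y[1/u]$. Let $\Zbar(J)$ be its scheme-theoretic
image in $\cZ$. As $\Psi$ is proper, this is the reduced closed substack
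with support $\Psi(|\Cbar(J)|)$.
\end{defn}

\begin{rem}
These are the stacks of \cite[\S\S3.3, 4.2]{CEGSc}. Our $\gM_1$ and
$\gN_1$ are the modules $\gM(J)$ and $\gN(J)$ attached there to the
maximal refined profile, whose exponents are $r_i=eN-\nu_i$ and
$s_i=\nu_i$. The stack $\Cbar(J)$ is defined there as the scheme-theoretic
image of a reduced scheme of finite type whose $\Fbar$-points give exactly
the extensions above.
\end{rem}

\begin{prop}\label{prop:dense}
Let $\Sigma\subset\Fbar^\times$ be finite. The extensions of $\gM_x$ by
$\gN_y$ with $x/y\notin\Sigma$ form a dense subset of $C_J$. In particular
$|\Cbar(J)|=C_J$.
\end{prop}

\begin{proof}
The second assertion follows from the first, because by \eqref{eq:twist}
the condition in Definition~\ref{defn:CJ} excludes at most one value of
$x/y$.

Any extension of $\gM_x$ by $\gN_y$ lies in $\cC$ by Lemma~\ref{lem:det}.
It lies in $C_J$ because $\varphi$ vanishes on $\gM_x/u\gM_x$. Extend the
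$n_i$ to a $J$-basis, and multiply $\varphi(n_{i-1})$ by a parameter
$z\in\mathbf{G}_m$ whenever $f\mid i$. This places our extension in a
family of extensions of $\gM_x$ by $\gN_{zy}$, and $x/(zy)\notin\Sigma$
for all but finitely many $z$. We may therefore assume that
$\Sigma=\varnothing$.

For $B\in X$, let $P_i\in M_2(\Fbar)$ be the reduction modulo $v$ of
$A_{i+f}\cdots A_{i+1}$, with $A_i$ as in \eqref{eq:etale}. Call $B$
\emph{good} if $\tr P_0\ne0$, and if the top right entry of $P_i$ is
nonzero whenever $w_{i+1}=0$. Good tuples exist. To see this, take
$B_i=\smat{1}{1}{0}{cv^{e-1}}$ for all $i$. When $c=0$ we have
$P_i\equiv A_{i+1}\pmod v$, and the two conditions hold; being open, they
also hold for some $c\in\Fbar^\times$. By Lemma~\ref{lem:curve}, any
element of $X$ is joined to a good one by a curve, all but finitely many
points of which are good. So the $\gP_J(B)$ with $B$ good are dense in
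$C_J$, and it is enough to show that each of them is an extension of some
$\gM_x$ by some $\gN_y$.

Let $B$ be good. Then $P_0$ has an eigenvector $\overline\xi$ with
eigenvalue $y\ne0$. Consider the $\Fbar$-linear operator
\[ \xi\mapsto y^{-1}A_f\,\varphi\bigl(A_{f-1}\,\varphi(\cdots
A_1\,\varphi(\xi)\cdots)\bigr) \]
on $\Fbar[[v]]^2$. It preserves $\overline\xi+v\Fbar[[v]]^2$, and it takes
multiples of $v^j$ to multiples of $v^{pj}$. It therefore has a fixed
point $\xi_0$ lifting $\overline\xi$. Setting
$\xi_i=A_i\varphi(\xi_{i-1})$ for $0<i<f$, we obtain a periodic tuple with
\[ A_i\varphi(\xi_{i-1})=y_i\xi_i\quad\text{for all }i. \]
Modulo $v$, each $\xi_i$ is a nonzero eigenvector of $P_i$ with eigenvalue
$y$. If its first coordinate vanished, then the second column of $P_i$
would be $\binom{0}{y}$. But that column is zero if $w_{i+1}>0$, and its
top entry is nonzero if $w_{i+1}=0$. So the first coordinate of $\xi_i$ is
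a unit.

Let $n'_i$ be the vector with coordinates $\xi_i$ in the basis
$(n_i,u^{\lambda_i}m_i)$. Then $(n'_i,m_i)$ is a $J$-basis of $\gP_J(B)$,
and $\varphi(n'_{i-1})=y_iu^{\nu_i}n'_i$ by \eqref{eq:etale}. Thus the
$n'_i$ span a copy of $\gN_y$. Comparing determinants, we see that on the
quotient $\varphi(m_{i-1})=\delta_iu^{eN-\nu_i}m_i$ for periodic units
$\delta_i\in\Fbar[[v]]^\times$. The same fixed point argument, with
$\delta_i$ in place of $A_i$, identifies the quotient with some $\gM_x$.
\end{proof}

\section{Components of Breuil--Kisin and Galois moduli stacks}

We now study $\Psi$. Profiles outside $\cP_\tau$ are treated in
Section~\ref{subsec:vertical}, and profiles in $\cP_\tau$ in
Section~\ref{subsec:rigid}. We deduce Theorem~\ref{thm:main} in
Section~\ref{subsec:components}.

\subsection{Vertical components}\label{subsec:vertical}
When $w_i=0$, the diagonal factor in \eqref{eq:etale} is the identity, and
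this leaves room for a change of basis.

\begin{prop}\label{prop:vertical}
For every profile $J$ there is some $J'\in\cP_\tau$ with
$\Zbar(J)\subset\Zbar(J')$.
\end{prop}

\begin{proof}
We use induction on $\sum_i\ell_i$. Suppose that $J\notin\cP_\tau$, and
choose $j$ with $w_{j+1}=0$. Then $\tau$ is non-scalar and $(j,j+1)$ is a
transition. By \eqref{eq:w} we have $p\lambda_j=\ell_{j+1}<N$, so
$\lambda_j<\ell_j$. Let $J''$ be the profile that differs from $J$ exactly
at the indices $i\equiv j\pmod f$. Passing from $J$ to $J''$ replaces
$\ell_i$ by $\lambda_i$ at those indices, and so decreases $\sum_i\ell_i$.
By Proposition~\ref{prop:dense}, it therefore suffices to prove that
$\Psi(C_J)\subset\Psi(C_{J''})$. Both sets are closed, so we can check this
on $\Fbar$-points.

Let $B\in X$ and $G\in\GL_2(\Fbar)$. Put $G_i=G$ if $i\equiv j\pmod f$, and
$G_i=1$ otherwise. Changing the bases $(n_i,u^{\lambda_i}m_i)$ by the
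matrices $G_i$ respects the descent data. Since $w_{j+1}=0$, formula
\eqref{eq:etale} shows that
\[ \gP_J(B)[1/u]\cong\gP_J(B')[1/u],\qquad\text{where }
B'_i=G_i^{-1}B_iG_{i-1}. \]

We claim that $G$ can be chosen so that $\Phibar_j=0$ on $\gP_J(B')$. By
\eqref{eq:modu}, this asks for one specified entry in the top row of $B'_j$
to vanish modulo $v$. If $f>1$, then $B'_j=G^{-1}B_j$, and we choose the
top row of $G^{-1}$ to annihilate the relevant column of $B_j$ modulo $v$.
If $f=1$, then $(j-1,j)$ is a transition by periodicity, and
$B'_j=G^{-1}B_jG$. In this case we choose $G$ so that $B'_j$ is lower
triangular modulo $v$. This proves the claim.

With this choice $\gP_J(B')$ lies in $C_{J''}$. Indeed the conditions at
the indices $i\equiv j$ hold because $\Phibar_i=0$, and the remaining
conditions are the same as for $C_J$.
\end{proof}

\subsection{A fibre consisting of one reduced point}\label{subsec:rigid}
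Let $J\in\cP_\tau$, so that $1\le w_i\le p$ for all $i$. Let $\gP^J$ be the
module $\gP_J(B)$ given by
\[ B_i=\begin{pmatrix}1&1\\0&v^{e-1}\end{pmatrix}\text{ if }w_i<p,\qquad
B_i=\begin{pmatrix}1&v\\0&v^{e-1}\end{pmatrix}\text{ if }w_i=p. \]
Explicitly,
\begin{equation}\label{eq:test}
\varphi(n_{i-1})=u^{\nu_i}n_i,\qquad
\varphi(m_{i-1})=u^{\kappa_i}n_i+u^{eN-\nu_i}m_i,
\end{equation}
where $\kappa_i=\ell_i-\nu_i$ if $w_i<p$, and $\kappa_i=\ell_i+N$ if
$w_i=p$.

\begin{lem}\label{lem:exponents}
For all $i$ the following hold.
\begin{enumerate}
\item $\kappa_i\not\equiv\nu_i\pmod p$.
\item Either $\nu_i=0$, or else $\kappa_i=0$ and
$\nu_i<(p-1)\lambda_{i-1}$.
\item $\kappa_i<pN$, and if $w_i<p$ then $\kappa_i<p\ell_{i-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use \eqref{eq:w} throughout. Modulo $p$, the difference
$\kappa_i-\nu_i$ is $Nw_i$ if $w_i<p$, and is $N$ if $w_i=p$. This gives
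(1). At a transition we have $1\le w_i<p$, so $\kappa_i=0$ and
$\nu_i=p\lambda_{i-1}-Nw_i<(p-1)\lambda_{i-1}$. This gives (2), and also
(3) at a transition. Away from transitions we have $\kappa_i\le2N<pN$, and
if $w_i<p$ then $\kappa_i=Nw_i-p\lambda_{i-1}<p\ell_{i-1}$.
\end{proof}

\begin{prop}\label{prop:rigid}
The scheme-theoretic fibre of $\Psi$ over $\gP^J[1/u]$ is $\Spec\Fbar$.
\end{prop}

\begin{proof}
The fibre is a proper algebraic space over $\Fbar$, so it is enough to
show that it has only one $R$-point for $R=\Fbar$ and for
$R=\Fbar[\epsilon]/(\epsilon^2)$. Put $\gP=\gP^J\otimes_{\Fbar}R$. An
$R$-point of the fibre is a submodule $\gQ\subset\gP[1/u]$, stable under
$\varphi$ and the descent data, such that $\gQ\in\cC(R)$ and
$\gQ[1/u]=\gP[1/u]$. We must show that $\gQ=\gP$.

We first bound the poles of eigenvectors. Let
$\xi=\alpha n_{i-1}+\beta m_{i-1}\in\gQ_{i-1}$ be a vector on which $I$
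acts by $\eta$ or by $\eta'$. Modulo $N$, the exponents occurring in
$\alpha$ are then $0$ or $-\lambda_{i-1}$, and those occurring in $\beta$
are $0$ or $-\ell_{i-1}$. Hence
\begin{equation}\label{eq:gap}
\val\alpha<0\implies\val\alpha\le-\lambda_{i-1},\qquad
\val\beta<0\implies\val\beta\le-\ell_{i-1}.
\end{equation}
The vector $\varphi(\xi)\in\gQ_i$ has the same character as $\xi$, and its
$n_i$-coordinate is
$\alpha^+=u^{\nu_i}\varphi(\alpha)+u^{\kappa_i}\varphi(\beta)$. By
Lemma~\ref{lem:exponents}(1), the two summands have no exponent in common.
Therefore
\begin{equation}\label{eq:min}
\val\alpha^+=\min(\nu_i+p\val\alpha,\ \kappa_i+p\val\beta).
\end{equation}
Suppose that $\val\alpha<0$. Then $\nu_i+(p-1)\val\alpha<0$ by
\eqref{eq:gap} and Lemma~\ref{lem:exponents}(2), and so
$\val\alpha^+<\val\alpha$. Repeating the argument, we find that the vectors
$\varphi^j(\xi)\in\gQ$ have poles of unbounded order. This is impossible,
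because $\gQ$ is finitely generated. So $\val\alpha\ge0$. Applying this
conclusion to $\varphi(\xi)$ gives $\val\alpha^+\ge0$, and then
\eqref{eq:min} gives $p\val\beta\ge-\kappa_i$. By
Lemma~\ref{lem:exponents}(3) and \eqref{eq:gap}, we have shown that
\begin{equation}\label{eq:bounds}
\val\alpha\ge0,\qquad\val\beta>-N,\qquad\text{and}\quad
\val\beta\ge0\text{ if }w_i<p.
\end{equation}

Next we compare determinants. Choose a $J$-basis
\[ n'_i=\alpha_in_i+\beta_im_i,\qquad m'_i=\alpha'_in_i+\beta'_im_i \]
of $\gQ$, and put $D_i=\alpha_i\beta'_i-\alpha'_i\beta_i$. Both
$n_i\wedge m_i$ and $n'_i\wedge m'_i$ have character $\eta\eta'$, so
$D_i\in R((v))$. By \eqref{eq:bounds} we have $\val D_i>-N$, and so
$D_i\in R[[v]]$. Let $\overline D_i\ne0$ be its image in $\Fbar[[v]]$. The
relation $D_i\det\Phi_{\gQ,i}=\varphi(D_{i-1})\det\Phi_{\gP,i}$ and
Lemma~\ref{lem:det} give $\val\overline D_i=p\val\overline D_{i-1}$ for
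all $i\in\Z/f'\Z$. These valuations must all be zero, so $D_i$ is a unit
of $R[[v]]$. Consequently any inclusion between $\gP_i$ and $\gQ_i$ is an
equality. Moreover
\[ m_i=D_i^{-1}(\alpha_im'_i-\alpha'_in'_i)\in\gQ_i\quad\text{for all }i. \]

Finally, recall from Section~\ref{subsec:profiles} that $w_i<p$ for some
$i$. For this $i$, \eqref{eq:bounds} gives $\gQ_{i-1}\subset\gP_{i-1}$, and
hence equality. On the other hand, whenever $\gQ_{i-1}=\gP_{i-1}$, the
module $\gQ_i$ contains $\varphi(n_{i-1})$, $\varphi(m_{i-1})$ and $m_i$.
By \eqref{eq:test} it then contains $u^{\nu_i}n_i$ and $u^{\kappa_i}n_i$.
One of $\nu_i$ and $\kappa_i$ is zero, so $\gP_i\subset\gQ_i$, and again
equality holds. By induction $\gQ=\gP$.
\end{proof}

Let $\cV$ be the largest open substack of $\cZ$ over which $\Psi$ is an
isomorphism.

\begin{cor}\label{cor:V}
If $J\in\cP_\tau$, then $\Cbar(J)$ meets $\Psi^{-1}(\cV)$.
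\end{cor}

\begin{proof}
The module $\gP^J$ lies on $\Cbar(J)$, so it suffices to show that its
image lies in $\cV$. Choose a smooth surjection $S\to\cZ$ from a scheme of
finite type, and lift $\gP^J[1/u]$ to a point $s\in S(\Fbar)$. The proper
morphism $\cC\times_{\cZ}S\to S$ has fibre $\Spec\Fbar$ at $s$. After
shrinking $S$ around $s$, it is quasi-finite and hence finite, and so is
given by a coherent $\cO_S$-algebra $\mathcal{A}$. The map
$\cO_S\to\mathcal{A}$ is injective, because $\Psi$ is scheme-theoretically
dominant and $S\to\cZ$ is flat. It is surjective near $s$ by Nakayama's
lemma, so after shrinking $S$ again it is an isomorphism. The image of $S$
in $\cZ$ is open, and by smooth descent $\Psi$ is an isomorphism over it.
\end{proof}

\subsection{Irreducible components}\label{subsec:components}
We can now prove Theorem~\ref{thm:main}.

\begin{thm}\label{thm:C}
The stacks $\Cbar(J)$ are pairwise distinct, and they are the irreducible
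components of $\cC$.
\end{thm}

\begin{proof}
The sets $C_J=|\Cbar(J)|$ are closed and irreducible, by
Lemma~\ref{lem:curve} and Proposition~\ref{prop:dense}. This settles the
scalar case, so suppose that $\tau$ is non-scalar.

At any $\Fbar$-point of $\cC$ the maps $\Phibar_i$ are singular, by
Lemma~\ref{lem:det}. So for each $0\le i<f$ one of $\Phibar_{i,\eta}$ and
$\Phibar_{i,\eta'}$ vanishes, and a choice of one for each such $i$
determines a profile $J$. The point lies in $C_J$; in the cuspidal case
the condition at $i+f$ follows from that at $i$, since $\theta$ exchanges
the $\eta$- and $\eta'$-parts. Thus the $C_J$ cover $|\cC|$.

If $J\ne J'$, then some $\Phibar_i$ vanishes on $C_J\cap C_{J'}$. By
\eqref{eq:modu}, no $\Phibar_i$ vanishes at the point $\gP_J(B)$ for which
every $B_i$ is $\smat{1}{1}{0}{v^{e-1}}$. Hence $C_J\not\subset C_{J'}$.
\end{proof}

\begin{thm}\label{thm:Z}
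The stacks $\Zbar(J)$ with $J\in\cP_\tau$ are pairwise distinct, and they
are the irreducible components of $\cZ$. For such $J$, the substack
$\cU=\Cbar(J)\cap\Psi^{-1}(\cV)$ is open and dense in $\Cbar(J)$, and
$\cU\to\Zbar(J)$ is an open immersion. If $J\notin\cP_\tau$, then
$\Zbar(J)$ is not a component of $\cZ$.
\end{thm}

\begin{proof}
Let $\cP$ be the set of profiles $J$ for which $\Cbar(J)$ meets
$\Psi^{-1}(\cV)$. It contains $\cP_\tau$ by Corollary~\ref{cor:V}. The
isomorphism $\Psi^{-1}(\cV)\to\cV$ identifies
$\Cbar(J)\cap\Psi^{-1}(\cV)$ with $\Zbar(J)\cap\cV$, because these are
reduced closed substacks with corresponding supports. This proves the
assertion about $\cU$.

By Theorem~\ref{thm:C}, it also shows that the $\Zbar(J)\cap\cV$ with
$J\in\cP$ are distinct irreducible components of $\cV$. Their closures
$\Zbar(J)$ are therefore distinct irreducible components of $\cZ$.
Proposition~\ref{prop:vertical} now forces $\cP=\cP_\tau$. Since $\Psi$ is
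surjective, the same proposition shows that these components cover $\cZ$.
Finally, if $J\notin\cP_\tau$ then $\Zbar(J)$ is disjoint from $\cV$, while
every component meets $\cV$.
\end{proof}

\begin{thm}\label{thm:weights}
Let $J\in\cP_\tau$. There is a dense set of finite type points $\rbar$ of
$\Zbar(J)$ such that $\sigmabar(\tau)_J\in W(\rbar)$ and $\rbar$ has a
unique Breuil--Kisin model of type $\tau$.
\end{thm}

\begin{proof}
Write $\chi_1=T(\gN_y)$ and $\chi_2=T(\gM_x)$. By \eqref{eq:twist}, the
condition $\chi_1/\chi_2\ne\epsbar^{\pm1}$ excludes at most two values of
$x/y$. By Proposition~\ref{prop:dense}, the extensions of $\gM_x$ by
$\gN_y$ that satisfy this condition and lie in $\cU$ are dense in
$\Cbar(J)$, and so their images are dense in $\Zbar(J)$. Let $\rbar$
correspond to one of these images. It lies in $\cV$, so it has a unique
model.

The restriction $\rbar|_{G_{K_\infty}}$ is an extension of $\chi_2$ by
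$\chi_1$. The generators $u^{-\mu_i-\lambda_i}n_i$ of $\gN_y[1/u]$ and
$u^{-\mu_i}m_i$ of $\gM_x[1/u]$ all have character $\eta'$. By
\eqref{eq:w} and \eqref{eq:t}, Lemma~\ref{lem:rankone} applies to them with
$r_i=1-w_i-t_i$ and $r_i=e-t_i$ respectively. Putting
$\Theta_J=\eta'\prod_i\omega_i^{t_i}$, we obtain
\[ \chi_1|_{I_K}=\Theta_J\prod_{j=0}^{f-1}\omega_{\sigma_j}^{w_j-1},
\qquad \chi_2|_{I_K}=\Theta_J\,\epsbar^{-1}. \]
Lemma~\ref{lem:lift}, together with the formula for $\sigmabar(\tau)_J$
that precedes it, now shows that $\sigmabar(\tau)_J\in W(\rbar)$.
\end{proof}

\appendix
\section{Serre weights and tame types}\label{app}

We recall the definitions of \cite[App.~A]{CEGSc}. The Serre weights are
the representations
\[ \sigmabar_{\vec h,\vec s}=\bigotimes_{j=0}^{f-1}
\bigl({\det}^{h_j}\Sym^{s_j}k^2\bigr)\otimes_{k,\sigma_j}\F \]
of $\GL_2(k)$, where $0\le h_j,s_j\le p-1$ and not all $h_j$ equal $p-1$.
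Such a weight belongs to $W(\rbar)$ if $\rbar$ has a crystalline lift whose
Hodge--Tate weights are $\{-s_j-h_j,1-h_j\}$ at one embedding
$\widetilde\sigma_j\colon K\to\Qpbar$ above each $\sigma_j|_k$, and are
$\{0,1\}$ at all other embeddings.

For $J\in\cP_\tau$, the weight $\sigmabar(\tau)_J$ is
$\sigmabar_{\vec h,\vec s}$, where $s_j=w_j-1$ and $\vec h$ is determined
by
\[ \prod_{j=0}^{f-1}\omega_{\sigma_j}^{h_j}=\Theta_J
=\eta'\prod_{i\in\Z/f'\Z}\omega_i^{t_i}. \]
This one formula covers both the principal series and the cuspidal case.
That these weights are the Jordan--H\"older factors of the reduction of
$\sigma(\tau)$ is a result of \cite{Diamond}; it plays no part in our
proofs.

\begin{alem}\label{lem:lift}
Let $\chi_1,\chi_2\colon G_K\to\Fbar^\times$ be characters such that
$\chi_1/\chi_2\ne\epsbar^{\pm1}$ and
\[ \chi_1|_{I_K}=\prod_j\omega_{\sigma_j}^{s_j+h_j},\qquad
\chi_2|_{I_K}=\epsbar^{-1}\prod_j\omega_{\sigma_j}^{h_j}. \]
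Let $\rbar\colon G_K\to\GL_2(\Fbar)$ be a representation whose restriction
to $G_{K_\infty}$ is an extension of $\chi_2$ by $\chi_1$. Then
$\sigmabar_{\vec h,\vec s}\in W(\rbar)$.
\end{alem}

\begin{proof}
Irreducible mod $p$ representations of $G_K$ are tame, and so remain
irreducible on $G_{K_\infty}$. Hence $\rbar$ has a $G_K$-stable line. If
this is not the given $G_{K_\infty}$-stable line, then $\rbar$ is an
extension of $\chi_1$ by $\chi_2$ that splits over $K_\infty$. The
restriction map $H^1(G_K,\chi)\to H^1(G_{K_\infty},\chi)$ is injective for
every character $\chi\ne\epsbar$ \cite[Lem.~5.4.2]{GLS}, so in that case
$\rbar$ is split. In either case $\rbar$ is an extension of $\chi_2$ by
$\chi_1$.

Using products of Lubin--Tate characters and unramified characters, choose
crystalline lifts $\widetilde\chi_1$ and $\widetilde\chi_2$ of $\chi_1$ and
$\chi_2$. We take their Hodge--Tate weights to be $-s_j-h_j$ and $1-h_j$
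respectively at $\widetilde\sigma_j$, and $0$ and $1$ respectively at the
other embeddings. Let $E/\Qp$ be a sufficiently large coefficient field,
with ring of integers $\cO$, and put
$\psi=\widetilde\chi_1/\widetilde\chi_2$.

Since $\chi_1/\chi_2\ne\epsbar$, local duality and Nakayama's lemma give
$H^2(G_K,\cO(\psi))=0$. The class of $\rbar$ therefore lifts to
$H^1(G_K,\cO(\psi))$. All Hodge--Tate weights of $\psi$ are negative, so
$H^0(G_K,E(\psi))=0$ and $\mathrm{Fil}^0D_{\mathrm{dR}}(\psi)=0$. The Euler
characteristic formula gives $\dim_EH^1(G_K,E(\psi))=[K:\Qp]$. The formula
\[ \dim H^1_f=\dim H^0+\dim D_{\mathrm{dR}}/\mathrm{Fil}^0D_{\mathrm{dR}} \]
of \cite[Cor.~3.8.4]{BK} gives the same dimension for the subspace of
crystalline classes. Thus our lift of $\rbar$ is crystalline, and it has
the required Hodge--Tate weights.
\end{proof}

\end{document}
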